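# Igusa's Fundamental Lemma for orthogonal groups of signature (2,n)

Claude

*Autonomous unpublished manuscript*

2026

## Introduction

By Igusa's "Fundamental Lemma" [Ig], theta constants map the Satake compactification of a Siegel modular variety of suitable level finitely and birationally onto its image. Hence the ring of modular forms is the normalization of a ring of theta constants. This holds in every genus.

Freitag and Salvati Manni [FS] expected a counterpart for $\mathrm O(2,n)$, with Borcherds' liftings [Bo] in the place of theta series. They proved it for the even unimodular lattice of signature $(2,10)$ in level two, following Kondo's work on Enriques surfaces [Ko]. Other cases can be found in [AF], [FH], [WW]. These results concern individual lattices with $n\le 10$, and they depend on modular forms of low weight whose zeros are known. In arbitrary dimension the additive lifts of singular weight are now well understood as a vector space, cf. [Ki], [MS1], [MS2]. But we know of no general result about the maps which they define.

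In this paper we prove the Fundamental Lemma for every even lattice $L$ of signature $(2,n)$, $n\ge5$. Assume first that $n$ is even. Let $\ell$ be the level of $L$ and $N$ a multiple of $\ell$. We consider the additive lifts of the Weil invariants of $\sqrt N L$. They have the singular weight $n/2-1$. Let $\Gamma$ be the group which acts on this space by scalars. We will see that it is a congruence group.

*The additive lifts map the modular variety of $\Gamma$ birationally onto its image if $N>12\ell$. If $N\ge 10^3n^6\ell^4$, the map is regular and finite on the Baily–Borel compactification, and the corresponding ring of modular forms is the normalization of the ring generated by the lifts* (Theorem 7.1).

For the unimodular lattices $\mathrm{II}_{2,n}$ we determine $\Gamma$ exactly and prove birationality for *every* $N\ge2$ (Theorem 7.2). So the level two map of [FS] is birational in all dimensions. For odd $n$ there are no Weil invariants. Here we use the lifts of forms of weight $1/2$, and the level has to be sufficiently divisible (Theorem 7.3).

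Borcherds products play no role in the proof. Forms of singular weight satisfy the wave equation. We show that the additive lifts satisfy no other equation of order two. Hence the projective image remembers the conformal structure of the domain, and Liouville's theorem recovers the group. The principle of extending a local map which preserves such a structure comes from Ochiai and Kobayashi [Oc], [KO]. To exclude common zeros we move an arbitrary point close to a cusp by a rational transformation with controlled denominator.

The expectation in [FS] also refers to Riemann's relations, which have degree four in every genus. In level two this part of the analogy fails. The quadratic relations found in [FS] hold for $\mathrm{II}_{2,n}$ only if $n=10$, which answers a question raised there. Moreover, the lowest degree of a relation tends to infinity with $n$ (Theorem 8.3).

## 1. Lattices

Let $V$ be a real vector space with a quadratic form $q(x)=(x,x)/2$ of signature $(2,n)$. Unless stated otherwise, $n\ge6$ is even and
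$$k=n/2-1 .$$
We write $\mathbf e(x)=e^{2\pi i x}$. As in [FS], $\tilde{\mathcal H}$ is a component of the set of $z\in V\otimes\mathbb C$ with $(z,z)=0$, $(z,\bar z)>0$. Its image in the projective space is $\mathcal H$ and its stabilizer is $\mathrm O^+(V)$. Modular forms of weight $r$ are functions on $\tilde{\mathcal H}$, homogeneous of degree $-r$. The space of holomorphic forms with group $\Gamma$ and character $c$ is $[\Gamma,r,c]$.

A point $z$ defines a positive definite plane in $V$ and hence a decomposition $x=x_++x_-$. We put $|x|_z^2=(x_+,x_+)-(x_-,x_-)$. For isotropic $x$ one has
$$|x|_z^2=4|(x,z)|^2/(z,\bar z).$$

The level of an even lattice $L\subset V$ is the least $\ell$ with $\ell q(L')\subset\mathbb Z$. Then $\ell L'\subset L$. The lattice is called *maximal* if it has no proper even overlattice. Every even lattice is contained in a maximal one, whose level divides $\ell$.

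Let $L$ be maximal. Then all isotropic vectors of $L'$ lie in $L$. Hence every primitive isotropic $v\in L$ belongs to a decomposition
$$L=\mathbb Zv\oplus\mathbb Zv'\oplus K,\qquad q(v')=0,\quad (v,v')=1,\quad K\perp v,v'. \tag{1}$$
By Meyer's theorem $K$ splits off a second hyperbolic plane, $K=U\oplus K_0$. We write the elements of $K$ as $(a,b,y)$ with $q=ab-Q(y)$, where $Q$ is positive definite. The isotropic vectors $(0,1,0)$ and $(1,Q(y),y)$ generate $K$. The isotropic vectors
$$w_x=v'+x-q(x)v\qquad(x\in K)$$
generate $L$, since $w_x+w_y-w_{x+y}-w_0=(x,y)v$. By Eichler's criterion ([FH], 4.4), $\mathrm O^+(L)$ acts transitively on the primitive isotropic vectors.

We denote by $\Gamma^*[t]$ the group of all elements of $\mathrm O^+(L)$ which act on $L/tL$ as a scalar.

**1.1 Lemma.** *Let $L$ be maximal and $g\in\mathrm O^+(L)$. If $gv\in\mathbb Zv+tL$ for every primitive isotropic $v$, then $g\in\Gamma^*[t]$.*

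*Proof.* Since $(v,w_x)=1$, the eigenvalue of $w_x$ mod $t$ is inverse to that of $v$. So it is independent of $x$. ∎

The pair $v,v'$ gives the tube domain coordinates
$$z=v'+Z-q(Z)v,\qquad Z=X+iY\in K\otimes\mathbb C,\qquad (z,\bar z)=2(Y,Y).$$
Here $Y$ runs through an open cone. We denote by $K^+$ the set of non-zero isotropic vectors of $K$ in its closure, and we write $F(Z)$ for $F(z)$. For $s>0$ we define $g_s\in\mathrm O^+(V)$ by
$$g_sv=v/s,\qquad g_sv'=sv',\qquad g_s|K=\mathrm{id}.$$
If $F$ has weight $k$, then $(F\circ g_s^{-1})(Z)=s^kF(sZ)$.

## 2. The additive lift

Let $M\subset V$ be an even lattice and $\varrho$ the Weil representation of $\mathrm{SL}(2,\mathbb Z)$ on $\mathbb C[M'/M]$. We regard $\varphi\in\mathbb C[M'/M]$ as a function on $V$ which vanishes outside $M'$. For $\tau=\xi+i\eta$ put
$$\theta_\varphi(\tau,z)=\eta^{n/2}\sum_\lambda\varphi(\lambda)\frac{(\lambda,\bar z)^k}{(z,\bar z)^k}\,e^{-2\pi i\xi q(\lambda)-\pi\eta|\lambda|_z^2}.$$
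By [Bo], Theorem 4.1, we have $\theta_{\varrho(\gamma)\varphi}(\gamma\tau,z)=\theta_\varphi(\tau,z)$. So $\theta_\varphi$ is a function on a modular curve, and it decreases rapidly at the cusps. Let $F_\varphi(z)$ be its mean value for the invariant measure.

The function $F_\varphi$ depends only on the projection of $\varphi$ to the Weil invariants. Up to a constant factor it is the additive lift of this projection. By [Bo], Theorem 14.3, it is a holomorphic modular form of weight $k$ for the discriminant kernel $\Gamma_M$. We denote the space of all $F_\varphi$ by $W(M)$.

The definition gives three rules.

a) If $M\subset M_1$ are even lattices, then $W(M_1)\subset W(M)$.

b) For $g\in\mathrm O^+(V)$ we have $W(gM)=\{F\circ g^{-1};\ F\in W(M)\}$.

c) If $\varphi(x)$ is replaced by $\varphi(x/\sqrt a)$ with rational $a>0$, then $F_\varphi$ changes by a non-zero constant factor. This follows from the substitution $\tau\mapsto a\tau$. In particular $W(\sqrt NM)\subset W(\sqrt{N'}M)$ if $N$ divides $N'$.

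We need the Fourier expansion for lattices $M=\mathbb Zv\oplus\mathbb Zmv'\oplus K$, where $K$ now is any even lattice in the orthogonal complement of $v,v'$. For a Weil invariant $C$ put
$$\hat C(d,\lambda)=\sum_{a\bmod m}\mathbf e(ad/m)\,C(av/m+\lambda).$$
By [Bo], Theorem 14.3, the lift of $C$ is, up to a factor independent of $C$,
$$-\frac{m^{k-1}}{2k}\sum_{d=1}^m\hat C(d,0)B_k(d/m)+\sum_{\lambda\in (K')^+}\sum_{d\ge1}d^{k-1}\hat C(d,\lambda)\,\mathbf e(d(\lambda,Z)). \tag{2}$$
Here $B_k(x)$ is the Bernoulli polynomial.

The Weil representation of $M$ is the tensor product of those of $\mathbb Zv\oplus\mathbb Zmv'$ and $K$. The first factor has the basis
$$f_{c,d}(av/m+c'v')=\mathbf e(-ad/m)\,\delta_{cc'}\qquad(c,d\bmod m).$$
One checks for the two standard generators that $\varrho(\gamma)f_{(c,d)}=f_{(c,d)\gamma^{-1}}$, cf. [Bo], Lemma 2.6.

**2.1 Lemma.** *Let $L$ be as in (1) and $N=rt$ with natural numbers $r,t$. Then*
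$$W\bigl(\sqrt r\,(\mathbb Zv\oplus\mathbb Ztv'\oplus K)\bigr)\subset W(\sqrt NL).$$

*Proof.* With $v_1=\sqrt r\,v$ and $v_1'=v'/\sqrt r$, the lattice on the left is $M=\mathbb Zv_1\oplus\mathbb ZNv_1'\oplus\sqrt rK$. The elements $\sum\psi(c,d)f_{c,d}$, where $\psi$ runs through the characters of $(\mathbb Z/N)^2$, span the first tensor factor. Every $\psi$ is equivalent under $\mathrm{SL}(2,\mathbb Z)$ to a character which depends only on $d$. For such a character the element is periodic under $v_1'$.

Hence the functions which are periodic under $v_1'$ generate $\mathbb C[M'/M]$ as an $\mathrm{SL}(2,\mathbb Z)$-module, and their lifts span $W(M)$. These functions are periodic under $\sqrt rL$ and supported in $M'\subset(\sqrt r/N)L'$. After dilation by $\sqrt t$ they are periodic under $\sqrt NL$ and supported in its dual $L'/\sqrt N$. Now we apply rule c). ∎

The following forms generalize Gritsenko's singular modular form $F(Z)$ and the form $F(2Z)$ from the last section of [FS].

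**2.2 Proposition.** *Let $L$ be maximal of level dividing $\ell$. For every decomposition (1) there is a series*
$$G(Z)=c_0+\sum_{\lambda\in K^+\ \mathrm{primitive}}\ \sum_{m\ge1}\sigma(m)\,\mathbf e(m(\lambda,Z)),\qquad |c_0|>10^{-3},\quad 0<|\sigma(m)|\le m^k,$$
*such that for every $N=t\ell$ the forms $G(tZ)$ and $G(Z/N)$ belong to $W(\sqrt NL)$.*

*Proof.* Let $M=\mathbb Zv\oplus\mathbb Z\ell v'\oplus K$. The group $\Gamma_0(\ell)$ acts on the characteristic function $1_K\in\mathbb C[K'/K]$ through a real Dirichlet character $\chi$ mod $\ell$ with $\chi(-1)=(-1)^k$, see [Sch]. Hence
$$C=\sum_{\gamma\in\mathrm{SL}(2,\mathbb Z)/\Gamma_1(\ell)}\varrho(\gamma)(f_{0,1}\otimes1_K)$$
is a Weil invariant. Only the terms with $\gamma\in\Gamma_0(\ell)$ contribute to $\hat C$. They give $\hat C(d,\lambda)=\ell\chi(d)1_K(\lambda)$. So (2), divided by $\ell$, is a form $G\in W(M)$ with
$$c_0=\tfrac12L(1-k,\chi),\qquad\sigma(m)=\sum_{d\mid m}\chi(d)d^{k-1}.$$

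The function $\sigma$ is multiplicative and $\sigma(p^j)\equiv1$ mod $p$. So it has no zeros. The Euler factors which distinguish $L(1-k,\chi)$ from the value for the primitive character are non-zero integers, since $k\ge2$. The functional equation now gives
$$|c_0|\ge(k-1)!\,(2\pi)^{-k}\zeta(2)^{-1}>10^{-3}.$$
(The middle expression is minimal for $k=7$.)

Finally $G(sZ)\in W(g_sM)$ by rule b). We have $g_tM\supset\mathbb Zv\oplus\mathbb ZNv'\oplus K$ and $g_{1/N}M\supset\mathbb ZNv\oplus\mathbb Zv'\oplus K$. We apply rule a) and 2.1 with $r=1$, in the second case with $v,v'$ interchanged. ∎

## 3. The group of a space of modular forms

Let $W\ne0$ be a space of modular forms of a fixed positive weight for a subgroup of finite index of $\mathrm O^+(L)$. We define
$$\Gamma(W)=\{g\in\mathrm O^+(V);\ \text{there is a constant } c(g) \text{ with } F\circ g=c(g)F\text{ for all }F\in W\}.$$

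**3.1 Lemma.** *The group $\Gamma(W)$ is discrete and commensurable with $\mathrm O^+(L)$. This also holds for odd $n\ge5$. If $L$ is maximal and $W$ is stable under $\mathrm O^+(L)$, then $\Gamma(W)\subset\mathrm O^+(L)$.*

*Proof.* The group is closed and contains a subgroup of finite index of $\mathrm O^+(L)$. By Borel's density theorem its Lie algebra is an ideal of the simple algebra $\mathfrak{so}(V)$. If this ideal were non-zero, the forms in $W$ would be invariant under all real translations and all $g_s$, and so they would vanish. Hence $\Gamma(W)$ is discrete. It contains a subgroup of finite covolume, which then has finite index.

For the last statement we use the Eichler transformations
$$E(w,x)(y)=y+(y,w)x-(y,x)w-q(x)(y,w)w .$$
Here $w\in V$ is non-zero and isotropic, and $x\in w^\perp/\mathbb Rw$. Let $\Lambda_w$ be the discrete group of all $x$ with $E(w,x)\in\Gamma(W)$. It has rank $n$ if the line $\mathbb Rw$ is rational. Conversely, if it has rank $n$, then $\mathbb Rw$ is the fixed space of a subgroup of $\mathrm O^+(L)$, so it is rational.

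In this case let $\delta(w)$ be the covolume of $\Lambda_w$, measured with $q$. We have $\delta(sw)=|s|^{-n}\delta(w)$. Moreover $\delta$ is invariant under the normalizer of $\Gamma(W)$, which contains $\mathrm O^+(L)$. By Eichler's criterion the primitive isotropic vectors of $L$ therefore form exactly one level set of $\delta$. Hence $\Gamma(W)$ permutes them. They generate $L$. ∎

**3.2 Proposition.** *Let $L$ be maximal of level dividing $\ell$, let $N=t\ell$ and $W=W(\sqrt NL)$. Then*
$$\Gamma_{\sqrt NL}\subset\Gamma(W)\subset\Gamma^*[t].$$
*If $\ell=1$, then $\Gamma(W)=\Gamma^*[N]$, and this group acts trivially on $W$.*

*Proof.* By 3.1 the group $\Gamma(W)$ preserves $L$. Take any decomposition (1). The space $W(\sqrt\ell\,g_tL)$ is non-zero by 2.2 and is contained in $W$ by 2.1. It is stable under $\mathrm O^+(g_tL)$. So by 3.1 the group $\Gamma(W)$ also preserves $g_tL$, and hence $L+g_tL=L+\mathbb Zv/t$. Now we apply 1.1.

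Let $\ell=1$, and let $g$ act on $L/NL$ as the scalar $u$. Then $u^2\equiv1$ mod $N$. A matrix in $\mathrm{SL}(2,\mathbb Z)$ which is congruent to the scalar $u$ acts in the Weil representation in the same way as $g$, up to sign [Sch]. So $g$ acts on $W$ by a scalar. This scalar is $1$, because $W$ contains the non-zero space $W(L)$. ∎

## 4. The wave equation

To a polynomial $P$ on $K\otimes\mathbb C$ we attach the differential operator $P(\partial)$ with $P(\partial)\mathbf e((\lambda,Z))=P(\lambda)\mathbf e((\lambda,Z))$. The wave operator is $\Delta=q(\partial)$. A modular form of singular weight has only isotropic Fourier exponents, as one sees for the additive lifts from (2). Hence it satisfies $\Delta F=0$.

We use two classical facts.

- *Kelvin.* If a function $F$ of weight $n/2-1$ satisfies $\Delta F=0$, then so does $F\circ g$ for all $g\in\mathrm O^+(V)$.
- *Liouville.* Let $n\ge3$. A biholomorphic map between domains in $K\otimes\mathbb C$ whose differential preserves $q$ up to a factor extends to an automorphism of the projective quadric $q=0$ in $P(V\otimes\mathbb C)$, see [Oc], [KO].

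**4.1 Definition.** *A space $W$ of modular forms of weight $k$ is called **full** if there is a point $Z$ with the following property. If $\deg P\le2$ and $(P(\partial)F)(Z)=0$ for all $F\in W$, then $P$ is a multiple of $q$.*

This is a condition of maximal rank, so it then holds on a dense open set. A space of forms of weight $k$ which contains a full space is full.

**4.2 Proposition.** *If $W$ is full, then the rational map*
$$\Phi:\mathcal H/\Gamma(W)\dashrightarrow P(W^*)$$
*is birational onto its image.*

*Proof.* At a point as in 4.1, the value and the first derivatives of a form in $W$ can be prescribed. So $\Phi$ is generically finite. Choose a torsion free subgroup $\Gamma_0\subset\Gamma(W)$ of finite index. There is a smooth dense Zariski open subset $S$ of the image over which $\mathcal H/\Gamma_0$, with the base locus removed, is a finite unramified covering. Let $\mathcal H^0\subset\mathcal H$ be the inverse image of $S$. It is connected and dense, and $\mathcal H^0\to S$ is a covering.

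Let $Z_1,Z_2\in\mathcal H^0$ have the same image. We have to show that they are equivalent under $\Gamma(W)$. There is a locally biholomorphic map $\psi$ near $Z_1$ with $\psi(Z_1)=Z_2$ and $\Phi\circ\psi=\Phi$. This means
$$F(\psi(Z))=u(Z)F(Z)\qquad(F\in W),$$
where $u$ is holomorphic without zeros. The operator of order two
$$f\longmapsto\bigl(\Delta((uf)\circ\psi^{-1})\bigr)\circ\psi$$
annihilates $W$. By fullness it is $\Delta$ times a function. Comparison of the principal symbols shows that $\psi$ is conformal. By Liouville's theorem it is the restriction of an automorphism $g$ of the quadric.

Since $\mathcal H^0\to S$ is a covering, $\psi$ can be continued along every path in $\mathcal H^0$, with values in $\mathcal H^0$. Every continuation agrees with $g$. The same applies to $\psi^{-1}$. So $g\mathcal H^0=\mathcal H^0$. Since $\mathcal H$ is the interior of the closure of $\mathcal H^0$ in the quadric, we get $g\mathcal H=\mathcal H$. Every biholomorphic automorphism of $\mathcal H$ comes from $\mathrm O^+(V)$. So we can assume $g\in\mathrm O^+(V)$.

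Now we regard the forms as functions on $\tilde{\mathcal H}$ again. Near $Z_1$ we have $F\circ g=u_1F$, where $u_1$ is holomorphic and independent of $F$. By Kelvin's theorem the operator
$$f\longmapsto\Delta(u_1f)-u_1\Delta f$$
annihilates $W$. It has order at most one, so it is zero by fullness. Its principal part is given by the gradient of $u_1$. Hence $u_1$ is constant, and $g\in\Gamma(W)$. ∎

## 5. Leading exponents

We choose $Y_0$ in the open cone such that $\lambda\mapsto(\lambda,Y_0)$ is injective on $K\otimes\mathbb Q$. The *leading exponent* of a non-zero modular form is the exponent $\mu$ in its Fourier expansion for which $(\mu,Y_0)$ is minimal.

**5.1 Lemma.** *Assume that every polynomial of degree $\le2$ which vanishes on the leading exponents of all non-zero forms in $W$ is a multiple of $q$. Then $W$ is full.*

*Proof.* Let $D$ be the dimension of the space of polynomials of degree $\le2$. There are forms $F_i$ with leading exponents $\mu_i$ and polynomials $P_j$ of degree $\le2$, for $1\le i,j\le D-1$, such that $\det(P_j(\mu_i))\ne0$. We normalize the leading coefficients to be $1$. For $Z=isY_0$ and $s\to\infty$ we have
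$$\mathbf e(-(\mu_i,Z))\,(P_j(\partial)F_i)(Z)\longrightarrow P_j(\mu_i).$$
So for large $s$ the polynomials considered in 4.1 form a space of dimension at most one. It contains $q$. ∎

We will control the leading exponents by congruences.

**5.2 Lemma.** *Let $P=P_0+P_1+P_2$, with $P_j$ homogeneous of degree $j$, be a polynomial on $K$ with coprime integral coefficients which does not contain the monomial $ab$. Assume $P(\lambda)\equiv0$ mod $t$ for all $\lambda\in K$ with $q(\lambda)=0$.*

*1) The number $t$ divides $12$.*

*2) If $K$ is unimodular, then $t\le2$. If moreover $t=2$, then $P_1\not\equiv0$ mod $2$.*

*Proof.* Inserting $0$ and $\pm\lambda$ we get $P_0\equiv2P_1(\lambda)\equiv2P_2(\lambda)\equiv0$ mod $t$. Since the isotropic vectors generate $K$, we have $2P_1\equiv0$. Write
$$P_2=ra^2+r'b^2+a\,\alpha(y)+b\,\beta(y)+\pi(y).$$
The vectors $(1,0,0)$ and $(0,1,0)$ give $2r\equiv2r'\equiv0$. The vector $(1,Q(y),y)$ then gives
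$$2\bigl(\alpha(y)+\pi(y)+Q(y)\beta(y)\bigr)\equiv0\mod t.$$
We replace $y$ by $jy$. If all values of an integral cubic polynomial in $j$ are divisible by $t$, then so are its coefficients multiplied by $6$. Hence $12\alpha\equiv12\pi\equiv0$, and by symmetry $12\beta\equiv0$. This proves 1).

For 2), let $p$ be a prime divisor of $t/\gcd(t,2)$ if $t\ge3$. Let $p=2$ if $t=2$ and $P_1\equiv0$ mod $2$. In both cases $P_0,P_1,r,r'$ vanish mod $p$, and so do all values of $\alpha+\pi+Q\beta$. The third difference of this function gives
$$(y_1,y_2)\beta(y_3)+(y_1,y_3)\beta(y_2)+(y_2,y_3)\beta(y_1)\equiv0\mod p.$$
The lattice $K_0$ is unimodular of rank at least $8$. So for given $y_3$ we can choose $y_1,y_2$ orthogonal to $y_3$ mod $p$ with $(y_1,y_2)\not\equiv0$. This shows $\beta\equiv0$. By symmetry $\alpha\equiv0$, and then $\pi\equiv0$. So $p$ divides all coefficients of $P$, a contradiction. ∎

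Level two needs some additional forms.

**5.3 Lemma.** *Let $L$ be unimodular. For suitable $Y_0$, the leading exponents of $W(\sqrt2L)$ which lie in $K$ generate $K/2K$.*

*Proof.* We identify the discriminant group of $\sqrt2K$ with $K/2K$. Let $C$ be a Weil invariant on it. We apply (2) to $\mathbb Zv\oplus\mathbb Zv'\oplus\sqrt2K$. The image of this lattice under $g_{\sqrt2}$ contains $\sqrt2L$. Hence $W(\sqrt2L)$ contains
$$H_C(Z)=c_0C(0)+\sum_{\lambda\in K^+}\sum_{d\ge1}d^{k-1}C(\lambda)\,\mathbf e(d(\lambda,Z)).$$

We compute the projector to the invariants by averaging over the six elements of $\mathrm{SL}(2,\mathbb F_2)$. Its entry at two isotropic classes $\alpha,\beta$ is
$$\tfrac13\bigl(\delta_{\alpha\beta}+2^{-k}(-1)^{(\alpha,\beta)}\bigr).$$
A principal submatrix of size at most $2^k$ is strictly diagonally dominant, hence invertible. So the values of $C$ on any $2^k$ isotropic classes can be prescribed.

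Write $K=U\oplus(-E_8)^r$, so that $k=4r$, with $u=(0,1,0)\in K^+$. A shallow hole of $E_8$ has nine nearest lattice points. Their differences are roots and generate a sublattice $A_8$ of index $3$ ([CS], Chapter 4). Let $y_0$ have a shallow hole in each component. It has $9^r$ nearest lattice points $y$. The vectors $\lambda_y=(1,Q(y),y)$ together with $u$ generate a sublattice of index $3^r$ in $K$. The vectors $0,u,\lambda_y$ are distinct mod $2$, and their number is $9^r+2\le2^k$.

Take $Y_0=(1,T,y_0)$. For $\lambda=(a,b,y)\in K^+$ with $a>0$ we have
$$(\lambda,Y_0)=a(T-Q(y_0))+Q(y-ay_0)/a .$$
For large $T$ the minimum is attained exactly at the $\lambda_y$. We move $Y_0$ slightly into general position. Then the $\lambda_y$ still precede all other elements of $K^+$, except for multiples of $u$.

Now we choose $C$ with value $1$ at one of the vectors $u,\lambda_y$, and with value $0$ at the others and at $0$. The chosen vector is the leading exponent of $H_C$. ∎

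**5.4 Proposition.** *Let $L$ be maximal of level dividing $\ell$ and $N=t\ell$. The space $W(\sqrt NL)$ is full if $t$ does not divide $12$. For $\ell=1$ it is full for all $N\ge2$.*

*Proof.* The space contains $G(Z/N)$ and is stable under the translations by $K$. Hence it contains the partial series of $G(Z/N)$ over the exponents $\lambda/N$ with $\lambda$ in a fixed class mod $NK'$. Note that $NK'\subset tK$. By 2.2 every $\lambda\in K^+\cup\{0\}$ occurs with a non-zero coefficient. Also $-\lambda\equiv(t-1)\lambda$ mod $tK$. So every isotropic vector of $K$ is congruent mod $tK$ to a vector $N\mu\in K$, where $\mu$ is a leading exponent.

Assume that the hypothesis of 5.1 fails. The exponents are rational and isotropic. After subtracting a multiple of $q$ and rescaling, we obtain a polynomial $P$ with coprime integral coefficients and without the monomial $ab$ which vanishes at all $N\mu$. It satisfies the assumption of 5.2. This is a contradiction, except in the case $\ell=1$, $N=2$.

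In this case we take $Y_0$ from 5.3. Since $0$ is a leading exponent, $P_0=0$. For a leading exponent $\mu\in K$ we have $2P_1(\mu)+4P_2(\mu)=0$, so $P_1(\mu)$ is even. By 5.3 we get $P_1\equiv0$ mod $2$, which contradicts 5.2. ∎

## 6. Common zeros

In this section $L$ is maximal of level dividing $\ell$. We put
$$h=10^3n^5\ell^{5/2}.$$

**6.1 Lemma.** *For every $z\in\tilde{\mathcal H}$ there is a non-zero isotropic $v\in L$ with $|v|_z\le h$.*

*Proof.* We omit the index $z$. We can assume that all non-zero isotropic vectors of $L$ have length greater than $1$. An anisotropic $x\in L'$ satisfies $|x|^2\ge2|q(x)|\ge2/\ell$. So all non-zero vectors of $L'$ have length at least $\ell^{-1/2}$. The Euclidean dual of $L$ is isometric to $L'$. By Banaszczyk's theorem [Ba], the covering radius of a lattice times the minimal length of its dual is at most half the rank. Hence the covering radius of $L$ is at most $R=\frac23n\sqrt\ell$.

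Choose orthonormal vectors $e_1,\dots,e_5$, the first in the positive plane of $z$ and the others in its complement. Choose $x_i\in L$ with $|x_i-3Re_i|\le R$. The $x_i$ are linearly independent since $\sqrt5<3$, and $q(x_1)>0>q(x_2)$. They generate a lattice $\Lambda$ of covolume at most $(4R)^5$. By Meyer's theorem it contains a non-zero isotropic vector. Let $v$ be a shortest one.

We now use the descent of Cassels [Ca]. Let $x\in\Lambda$ be not proportional to $v$, and let $x_0$ be its Euclidean projection along $v$. The vector
$$v^*=q(x)v-(x,v)x=q(x_0)v-(x_0,v)x_0$$
lies in $\Lambda$, is isotropic, and satisfies $|v^*|\le\frac32|x_0|^2|v|$. If $v^*\neq0$, we get $|x_0|^2\ge2/3$. If $v^*=0$, all vectors $x+jv$ are isotropic. Then $|v|^2\le|x_0|^2+|v|^2/4$, and again $|x_0|^2\ge2/3$.

Hermite's constant in dimension four is $\sqrt2$. So the projection of $\Lambda$ has covolume at least $2/9$. This gives $|v|\le\frac92(4R)^5<h$. ∎

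**6.2 Proposition.** *Let $N=t\ell$ with $t\ge nh$. Then the forms in $W(\sqrt NL)$ have no common zero on $\mathcal H$ or on its rational boundary components.*

*Proof.* Let $z\in\tilde{\mathcal H}$. We take a shortest non-zero isotropic vector $v\in L$ and use the coordinates of a decomposition (1) for this $v$. We will show $G(tZ)\ne0$.

From $|v|_z^2=2/(Y,Y)$ we get $(Y,Y)\ge2/h^2$. For $\lambda\in K^+$ the vectors $\lambda+jv$ are isotropic, hence not shorter than $v$. This means $|(\lambda,Z)+j|\ge1$ for all integers $j$. Therefore
$$(\lambda,Y)\ge\sqrt3/2 .$$

Next we count the primitive $\lambda\in K^+$ with $(\lambda,Y)\le s$. Their projections to the definite space $Y^\perp$ have length at most $sh/\sqrt2$. Two different ones satisfy $(\lambda,\mu)\ge1$, so their projections have distance at least $\sqrt2$. By comparison of volumes their number is at most $(1+sh)^{n-1}\le e^{nhs}$.

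Let $s_1\le s_2\le\cdots$ be the values $(\lambda,Y)$ for the primitive $\lambda\in K^+$. We have shown $e^{-nhs_j}\le1/j$. Since $m^k\le e^{tms_j}$, we obtain
$$|G(tZ)-c_0|\le\sum_{j,m\ge1}e^{-(2\pi-1)tms_j}\le\sum_{j\ge1}j^{-2}\sum_{m\ge1}e^{-2tm}<10^{-3}<|c_0|.$$

At the zero-dimensional boundary component given by $v$, the form $G(tZ)$ has the value $c_0$. A one-dimensional component is given by a primitive isotropic sublattice $\mathbb Zv+\mathbb Zu$ and has the parameter $\tau=(u,z)/(v,z)$. For a given point of it we can choose the basis such that $\operatorname{Im}\tau\ge\sqrt3/2$ and $u\in K^+$. The boundary value of $G(tZ)$ is $c_0+\sum\sigma(m)\mathbf e(mt\tau)$. It is non-zero by the same estimate. ∎

## 7. Mapping to the projective space

We denote by $\overline{\mathcal H/\Gamma}$ the Baily–Borel compactification [BB].

**7.1 Theorem.** *Let $L$ be an even lattice of level $\ell$ and signature $(2,n)$, where $n\ge6$ is even. Let $N$ be a multiple of $\ell$ and $W=W(\sqrt NL)$ the space of additive lifts of Weil invariants. Then $\Gamma=\Gamma(W)$ is a congruence group. Let $c$ be the character by which it acts on $W$.*

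*1) If $N/\ell$ does not divide $12$, the rational map*
$$\overline{\mathcal H/\Gamma}\dashrightarrow P(W^*)$$
*is birational onto its image. So the quotients of additive lifts generate the field of modular functions.*

*2) If $N\ge10^3n^6\ell^4$, this map is regular, finite and birational onto its image. The ring*
$$A=\bigoplus_{j\ge0}[\Gamma,\,j(n/2-1),\,c^j]$$
*is the normalization of the ring $\mathbb C[W]$ generated by $W$.*

*Proof.* Let $L_1\supset L$ be maximal. Then $W\supset W(\sqrt NL_1)$. By 3.2, $\Gamma$ lies between $\Gamma_{\sqrt NL}$ and the group $\Gamma^*[N/\ell]$ of $L_1$. Statement 1) follows from 5.4 and 4.2.

In case 2) we have $N/\ell\ge nh$. By 6.2 the forms in $W$ have no common zero on the compactification. So the map is regular and finite, and by Hilbert's theorem $A$ is integral over $\mathbb C[W]$. Let $f\in A$ have degree $j$ and let $0\ne F\in W$. Then $f/F^j$ is a modular function for $\Gamma$. By 1) the two rings therefore have the same field of fractions. Finally $A$ is normal. ∎

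In the unimodular case 3.2, 4.2 and 5.4 give more.

**7.2 Theorem.** *Let $L=\mathrm{II}_{2,n}$, where $n\equiv2$ mod $8$ and $n\ge10$. For every $N\ge2$ the additive lifts of the Weil invariants of $\sqrt NL$ map $\mathcal H/\Gamma^*[N]$ birationally onto its image. For $N\ge10^3n^6$ the map is regular and finite on the compactification.*

The group $\Gamma^*[2]$ is the principal congruence subgroup of level two. For an odd prime power $N$, the group $\Gamma^*[N]$ is generated by $-1$ and the principal congruence subgroup of level $N$.

We obtain the odd dimensions by restriction.

**7.3 Theorem.** *Let $L_0$ be an even lattice of signature $(2,n_0)$, where $n_0\ge5$ is odd, and let $\mathcal H_0$ be its domain. Let $W_0$ be the space of additive lifts of the holomorphic modular forms of weight $1/2$ for the Weil representation of $\sqrt NL_0$. These lifts have weight $(n_0-1)/2$. There is a number $N_0$ such that for all multiples $N$ of $N_0$ the map*
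$$\Phi_0:\overline{\mathcal H_0/\Gamma(W_0)}\longrightarrow P(W_0^*)$$
*is regular, finite and birational onto its image. The corresponding ring of modular forms is the normalization of $\mathbb C[W_0]$.*

*Proof.* Let $L=L_0\oplus\langle-2\rangle$, so that $\mathcal H_0\subset\mathcal H$. For $z\in\mathcal H_0$ the theta kernel of $\sqrt NL$ is the product of that of $\sqrt NL_0$ with a holomorphic unary theta series. Hence $W(\sqrt NL)$ restricts to a subspace of $W_0$.

Fix $N_1$ such that 7.1, 2) applies to $W_1=W(\sqrt{N_1}L)$. Outside a proper analytic subset $B\subset\mathcal H$, the fibre through a point of the map defined by $W_1$ is its orbit under $\Gamma_1=\Gamma(W_1)$. The rational elements are dense in $\mathrm O^+(V)$. So there is a rational $g$ with $g\mathcal H_0\not\subset B$. Choose $r$ with $rL\subset g^{-1}L$ and put $N_0=N_1r^2$.

For a multiple $N$ of $N_0$, the rules of section 2 show that $W(\sqrt NL)$ contains $F\circ g$ for all $F\in W_1$. The inclusion $\mathcal H_0\subset\mathcal H$ extends to the rational boundary components. So $W_0$ has no common zero, and $\Phi_0$ is regular and finite.

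Let $z,z'\in\mathcal H_0$ have the same image, and assume $gz\notin B$. Then $z'=\gamma z$, where $\gamma$ lies in the countable group $g^{-1}\Gamma_1g$. For each $\gamma$ in this group, the conditions $\gamma z\in\mathcal H_0$ and $\Phi_0(\gamma z)=\Phi_0(z)$ define an analytic subset of $\mathcal H_0$. We take $z$ outside all those subsets which are proper.

Then $\gamma$ restricts to a rational transformation of $\mathcal H_0$ with $\Phi_0\circ\gamma=\Phi_0$. So $F\circ\gamma=uF$ for all $F\in W_0$, with one function $u$. It is holomorphic because there are no common zeros. It is invariant under a subgroup of finite index of $\mathrm O^+(L_0)$, hence constant by the Koecher principle. So $z$ and $z'$ are equivalent under $\Gamma(W_0)$, and $\Phi_0$ has degree one. The statement about the rings follows as in 7.1. ∎

## 8. Relations

In this section $L=\mathrm{II}_{2,n}$ with $n\ge10$, and $N=2$. We denote by $J$ the space of Weil invariants in $\mathbb C[L/2L]$. By (2), the lift of $C\in J$ is, up to a common factor,
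$$a_0(C)+\sum_{\lambda\in K^+}a_\lambda(C)\,\mathbf e((\lambda,Z)/2).$$
For primitive $\lambda$, and with $c_0=\frac12\zeta(1-k)$, we have
$$\begin{aligned}
a_0(C)&=c_0\bigl(C(0)+(2^k-1)C(v)\bigr),\\
a_\lambda(C)&=C(\lambda)-C(\lambda+v),\\
a_{2\lambda}(C)&=2^{k-1}\bigl(C(\lambda)+C(\lambda+v)\bigr)+C(0)-C(v),\\
a_{4\lambda}(C)&=4^{k-1}\bigl(C(\lambda)+C(\lambda+v)\bigr)+2^{k-1}\bigl(C(0)+C(v)\bigr)+C(0)-C(v).
\end{aligned}$$

A totally isotropic subspace of dimension $n/2-1$ in $L/2L$ is contained in six maximal ones, which form two families. Let $f_1,f_3,f_5$ and $f_2,f_4,f_6$ be the lifts of their characteristic functions. They satisfy $f_1+f_3+f_5=f_2+f_4+f_6$. In view of this, the quadratic relation $(f_1-f_2)(f_1-f_4)=(f_3-f_6)(f_5-f_6)$ of [FS] can be written as
$$f_1^2+f_3^2+f_5^2=f_2^2+f_4^2+f_6^2. \tag{3}$$
It is proved in [FS] for $n=10$, and it is left open there whether it always holds.

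**8.1 Proposition.** *The relation (3) is false for all $n>10$.*

*Proof.* The map $\mathrm O^+(L)\to\mathrm O(L/2L)$ is surjective. By Witt's theorem we can therefore take the given subspace inside $K_0/2K_0$. Let $u=(0,1,0)\in K^+$. In one family, one space contains $v$ and $u$, and the other two contain none of $v,u,u+v$. In the other family each space contains exactly one of these vectors. The triples $(a_0,a_u,a_{2u})$ are
$$(2^kc_0,\,0,\,2^k),\quad(c_0,0,1),\quad(c_0,0,1)$$
for the first family, and
$$(2^kc_0,\,0,\,0),\quad(c_0,\,1,\,2^{k-1}+1),\quad(c_0,\,-1,\,2^{k-1}+1)$$
for the second. The coefficient of index $2u$ of a square is $2a_0a_{2u}+a_u^2$. So (3) implies
$$c_0=\frac1{2^k(2^k-1)} .$$
For $k=4$ both sides are $1/240$. For $k\ge8$ this contradicts $|c_0|>10^{-3}$. ∎

To exclude all relations of a given degree we look for exponents with only one decomposition.

**8.2 Lemma.** *Let $r\ge2$, and let an alternating $r\times r$ matrix over $\mathbb F_2$ be given. For large $n$ there are $\lambda_1,\dots,\lambda_r\in K^+$, part of a basis of $K$, with this Gram matrix mod $2$ and with the following property. If $m_i\in\{1,2,4\}$, then $\mu=\sum m_i\lambda_i$ has, up to order, only one representation as a sum of $r$ elements of $K^+\cup\{0\}$.*

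*Proof.* Every summand $\nu$ of such a representation satisfies
$$q(\nu)=0,\qquad0\le(\nu,\mu)\le(\mu,\mu). \tag{4}$$

We first construct an abstract lattice $S$ with a basis of isotropic vectors $\lambda_i$ and with $g_{ij}=(\lambda_i,\lambda_j)>0$ for $i\ne j$. If the ratios of the $g_{ij}$ are close enough to $1$, then $S$ has signature $(1,r-1)$. Moreover the real solutions $\nu=\sum x_i\lambda_i$ of (4) then satisfy $|x_i|\le b$, where $b$ depends only on $r$. We choose such integers $g_{ij}$, $i<j$, with the given parities and without a non-trivial linear relation with integral coefficients of size at most $b^2$. This excludes only finitely many hyperplanes. For $\nu\in S$ with (4), the equation $\sum_{i<j}g_{ij}x_ix_j=0$ now shows that $\nu$ is a multiple of one $\lambda_i$. So $\mu$ has only one representation with summands in $S$.

By Nikulin [Ni], $S$ embeds primitively into $K=\mathrm{II}_{1,n-1}$ for large $n$, and every lattice $-M$ in the genus of $S^\perp$ occurs as orthogonal complement. We claim that the minimum of $M'$ can be made arbitrarily large if $n$ is large. This is the argument of Conway and Thompson [MH]. Let $\ell$ be the level of $S$. By Siegel's theorem [Si], the weighted mean of the theta series over the genus of the even lattice $\sqrt\ell M'$ has the form
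$$1+\sum_{c>0,\ (c,d)=1}\epsilon_{c,d}\,(c\tau+d)^{-(n-r)/2},\qquad|\epsilon_{c,d}|\le1 .$$
At $\tau=2i$ this tends to $1$ for $n\to\infty$, which proves the claim.

We choose the embedding such that $\lambda_i\in K^+$ and such that all non-zero vectors of $M'$ have norm greater than each of the finitely many numbers $(\mu,\mu)$. Let $\nu\in K$ satisfy (4), and write $\nu=\nu_S+\nu_\perp$. Then
$$-(\nu_\perp,\nu_\perp)=(\nu_S,\nu_S)\le(\nu,\mu)^2/(\mu,\mu)\le(\mu,\mu).$$
Since $\nu_\perp$ lies in the dual of $S^\perp$, it is zero. So $\nu\in S$. ∎

**8.3 Theorem.** *For every $r$ there is a number $n(r)$ such that for $n\ge n(r)$ the additive lift defines an injective map*
$$\operatorname{Sym}^r(J)\longrightarrow[\Gamma^*[2],\,r(n/2-1)].$$
*So the birational model of level two from 7.2 lies on no hypersurface of degree at most $r$.*

*Proof.* We can assume $r\ge2$. We regard an element $T$ of the kernel as a symmetric $r$-linear form on $J^*$. For non-zero isotropic $w\in L/2L$ we define $\varepsilon_w\in J^*$ by
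$$\varepsilon_w(C)=C(0)+(2^k-1)C(w).$$
For primitive $\lambda\in K^+$, the formulae at the beginning of this section give
$$2\varepsilon_\lambda=(2^k-1)a_\lambda+a_{2\lambda}+2^{1-k}(a_{4\lambda}-a_{2\lambda}).$$

Take vectors $\lambda_i$ as in 8.2. The coefficient of index $\mu$ of the image of $T$ is $r!\,T(a_{m_1\lambda_1},\dots,a_{m_r\lambda_r})$. All these numbers vanish, so $T(\varepsilon_{\lambda_1},\dots,\varepsilon_{\lambda_r})=0$. The kernel is stable under $\mathrm O(L/2L)$, and there are only finitely many Gram matrices mod $2$. By Witt's theorem we obtain for large $n$
$$T(\varepsilon_{w_1},\dots,\varepsilon_{w_r})=0$$
for all linearly independent isotropic $w_1,\dots,w_r$.

We claim that for a subspace $B\subset L/2L$ of dimension less than $r$, the $\varepsilon_w$ with $w\notin B$ span $J^*$. Assume that they all vanish on $C$. Then $C$ has a constant value $\kappa$ on the isotropic vectors outside $B$. Let $E\in J$ be the fully invariant element from [FS]. It has the value $2^{n/2}+1$ at $0$ and the value $1$ at the other isotropic vectors. The function $C-\kappa E$ is supported in $B$ and is equal to its Fourier transform. Hence its maximum modulus is at most $2^{-n/2-1}\#B$ times itself. So $C=\kappa E$ for large $n$. Since $\varepsilon_w(E)\neq0$, we get $C=0$.

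By the claim we can replace $\varepsilon_{w_r}$ by an arbitrary element of $J^*$, then $\varepsilon_{w_{r-1}}$, and so on. This gives $T=0$. ∎

## 9. Final remark

The bound for the level in 7.1, 2) comes from 6.1 and is certainly not optimal. For $\mathrm{II}_{2,10}$ the additive lifts have no common zero already in level two [FS]. For $n\ge18$ we have proved that the map of level two is birational, but we do not know whether it is regular. We also leave open for which levels the maps are embeddings of the open variety $\mathcal H/\Gamma$.
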